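\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\CC}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathbf k}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
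\DeclareMathOperator{\tr}{tr}

\title{Generic cluster characters by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CC$ be a Hom-finite 2-Calabi-Yau triangulated category having a cluster-tilting object. We give a short proof of Dupont's theorem that the cluster character has generic values, that these include the cluster monomials and reduce to them in finite type, and that they are the generic variables in the acyclic case. No constructibility hypothesis on $\CC$ is needed.

The resulting basis theorem is proved rather than quoted. By computing one Euler characteristic in two ways, we show that any choice of one representation of an acyclic quiver in each dimension yields a $\Z$-basis of its cluster algebra.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Cluster algebras and cluster characters}
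A quiver $Q$ without loops or 2-cycles and a tuple of indeterminates $\x=(x_1,\ldots,x_n)$ indexed by its vertices define a coefficient-free cluster algebra $\mathcal A(Q,\x)\subset\Z[\x^{\pm1}]$. One looks for $\Z$-bases of this ring which contain the set $\mathcal M(Q,\x)$ of cluster monomials.

Candidates come from the cluster character $M\mapsto X_M$ attached to a cluster-tilting object $T$ of a 2-Calabi-Yau category $\CC$ \cite{CC,CK2,Palu}. For an acyclic quiver, Dupont evaluated it on general representations and obtained the set $\mathcal G(Q)$ of \emph{generic variables} \cite{Dup11}. For arbitrary $(\CC,T)$, he evaluated it on cones of general morphisms in $\add T$ and obtained the set $\mathcal G^T(\CC)$ of \emph{generic characters} \cite{Dup12}.

\subsection{Earlier approaches}
The construction of \cite{Dup12} assumes that $\CC$ has constructible cones, in a sense adapted from \cite{Palu2}. The finite case is treated there with the classification of \cite{FZ2} and the recognition theorem of \cite{KR08}, and the acyclic case with the theory of virtual representations of \cite{IOTW}. The basis property is quoted from \cite{CK1} and from Geiss, Leclerc and Schr\"oer \cite{GLS}, who use dual semicanonical bases and the Chamber Ansatz.

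Other routes have appeared since, usually in greater generality. Plamondon compares presentations with module varieties through cokernel charts and codimensions of orbits \cite{Pla}. The finite case can be deduced from $\tau$-tilting theory \cite{AIR,DIJ}. Generic bases have been obtained from graded quiver varieties \cite{Nak,KQ,Qin14}, from tropical points when the exchange matrix has full rank \cite{Qin24}, and from the latter combined with theta functions \cite{Fei}.

\subsection{Main results}
The following statement gathers the main results of \cite{Dup12}, with weaker hypotheses. We write $\alpha=\alpha_+-\alpha_-$ for the decomposition of $\alpha\in\Z^n$ into non-negative vectors with disjoint supports, and $Q_T$ for the quiver of $\End_\CC(T)^{\mathrm{op}}$.

\begin{theorem}\label{main}
Let $\CC$ be a Hom-finite 2-Calabi-Yau triangulated category over $\kk=\mathbb C$, with split idempotents and a cluster-tilting object $T$.
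\begin{enumerate}
\item For $T_0,T_1\in\add T$, the map $f\mapsto X_{\cone(f)}$ is constant on a dense open subset of $\Hom_\CC(T_1,T_0)$. Its value $X(\gamma)$ there depends only on $\gamma=[T_0]-[T_1]\in K_0(\add T)$. Let $\mathcal G^T(\CC)$ be the set of all $X(\gamma)$.
\item We have $X_M=X(\ind M)$ for every rigid object $M$. If $\CC$ has a cluster structure, then $\mathcal M(Q_T,\x)\subset\mathcal G^T(\CC)$.
\item If $\CC$ has a cluster structure and finitely many indecomposable objects reachable from $T$, then $\mathcal G^T(\CC)=\mathcal M(Q_T,\x)$.
\item Let $\CC$ be the cluster category of an acyclic quiver $Q$ with Euler matrix $E$, and let $T=\kk Q$. Then $X(E^t\alpha_+-\alpha_-)$ is the generic variable $CC(\alpha)$, and $\mathcal G^T(\CC)=\mathcal G(Q)$. Moreover, $\alpha\mapsto X(E^t\alpha)$ is multiplicative along virtual generic decompositions.
\item In cases (3) and (4), $\mathcal G^T(\CC)$ is a $\Z$-basis of the cluster algebra.
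\end{enumerate}
\end{theorem}

The proof is simpler in three respects. First, stability, the rigid case, multiplicativity and the comparison with generic variables are all instances of one transversality statement, Lemma \ref{slice}. For the comparison we map representations to presentations, which is an affine map, so that cokernels never have to be parametrised. Second, (3) follows from the connectedness of $\R^n$ minus finitely many subspaces of codimension two, without identifying $\CC$. Third, and this is the main gain, the acyclic basis theorem is reduced to exchanging two Euler integrals and an inequality between ranks of matrices (Proposition \ref{fourier}). Apart from textbook material, we rely only on the facts listed in Section \ref{prelim}, none of which concerns generic values or bases.

Several ingredients are borrowed. Writing the character in terms of the index is standard \cite{Palu,Pla}. The tangent space method for presentations, and the space $\EE(f,g)$, are those of Dehy--Keller \cite{DK} and Derksen--Fei \cite{DF}. Lemma \ref{exchange} is essentially in \cite{DK}, and the covering argument is of a kind familiar from tilting theory \cite{RS,Hille,DIJ}. The double count is an elementary counterpart of the Fourier transform of perverse sheaves used by Nakajima \cite{Nak} and Kimura--Qin \cite{KQ}. Standard monomials are due to \cite{BFZ}, and related triangularity arguments appear in \cite{CK1,DXX,LLM}.

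\subsection{Organisation of the paper}
After the preliminaries, Section \ref{generic} proves (1), Section \ref{monomials} proves (2) and (3), Section \ref{acyclic} proves (4) and Section \ref{bases} proves (5). Section \ref{example} illustrates the arguments on the Kronecker quiver.

\section{Preliminaries}\label{prelim}

\subsection{Euler integrals}\label{euler}
Let $\chi$ be the Euler characteristic with compact supports. A function $\varphi$ from a complex variety $Z$ to an abelian group is \emph{constructible} if it has finitely many values and constructible level sets. Its integral is $\int_Z\varphi=\sum_c\chi(\varphi^{-1}(c))\,c$. For a morphism $\pi:Z\to Y$, the function $y\mapsto\int_{\pi^{-1}(y)}\varphi$ is constructible and has the same integral as $\varphi$; see \cite[Proposition 1]{Mac} or \cite[\S4.1]{Dim}. Recall also that an affine space has $\chi=1$, that the Grassmannian of $k$-planes in $\kk^m$ has $\chi=\binom mk$, and that a variety with a $\kk^*$-action has the same $\chi$ as its fixed locus.

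\subsection{Indices}
Let $\CC$ and $T$ be as in Theorem \ref{main}. Thus $\Hom_\CC(M,N)$ is bifunctorially dual to $\Hom_\CC(N,M[2])$, the object $T=T(1)\oplus\cdots\oplus T(n)$ is basic, and $\T=\add T$ consists of the $M$ with $\Hom_\CC(T,M[1])=0$. We identify $K_0(\T)$ with $\Z^n$ using the $[T(i)]$. Put $B=\End_\CC(T)^{\mathrm{op}}$ and $F=\Hom_\CC(T,-)$, a functor to $B$-modules which kills $\T[1]$.

Every object $M$ lies in a triangle
\begin{equation}\label{triangle}
T_1\xrightarrow{f}T_0\xrightarrow{p}M\xrightarrow{\epsilon}T_1[1],\qquad T_0,T_1\in\T
\end{equation}
by \cite[\S2.1]{KR07}, and then $FM=\Coker Ff$. The \emph{index} $\ind M=[T_0]-[T_1]$ is independent of the triangle \cite[Lemma 2.1]{Palu}. It satisfies the horseshoe property \cite[Proposition 2.2]{Palu}: for any triangle $L\to N\to M\xrightarrow{\eta}L[1]$,
\begin{equation}\label{horseshoe}
F\eta=0\quad\Longrightarrow\quad\ind N=\ind L+\ind M.
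\end{equation}

\subsection{Cluster characters}
Let $S_1,\ldots,S_n$ be the simple $B$-modules and put $\langle L,N\rangle=\dim\Hom_B(L,N)-\dim\Ext^1_B(L,N)$. The number $\langle S_i,N\rangle_a=\langle S_i,N\rangle-\langle N,S_i\rangle$ is a linear function of the class $[N]$ in the Grothendieck group of $B$-modules \cite[Lemma 1.3]{Palu}. Let $\Gr(N)$ be the projective variety of all submodules of $N$. Palu's character is defined by $X_{M\oplus N}=X_MX_N$, by $X_{T(i)[1]}=x_i$, and by
\begin{equation}\label{palu}
X_M=\int_{U\in\Gr(FM)}\prod_ix_i^{\langle S_i,U\rangle_a-\langle S_i,FM\rangle}
\end{equation}
for the other indecomposables. Set $\y^c=\prod_ix_i^{-\langle S_i,c\rangle_a}$. Then, for every object $M$,
\begin{equation}\label{indexform}
X_M=\x^{-\ind M}\int_{U\in\Gr(FM)}\y^{[FM/U]}.
\end{equation}
This is clear for $M=T(i)[1]$. For the other indecomposables, the exponent in \eqref{palu} equals $-\langle FM,S_i\rangle-\langle S_i,FM/U\rangle_a$, and $\ind M=(\langle FM,S_i\rangle)_i$ by \cite[Lemma 2.3]{Palu}. Finally, the right-hand side is multiplicative, because scaling $N$ gives a $\kk^*$-action on $\Gr(L\oplus N)$ with fixed locus $\Gr(L)\times\Gr(N)$.

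\subsection{Cluster structures}
Suppose that the cluster-tilting subcategories form a cluster structure in the sense of \cite{BIRS}. Then their quivers have no loops, and each indecomposable summand $M$ of a cluster-tilting object $M\oplus R$ can be \emph{mutated}, giving a cluster-tilting object $M^*\oplus R$ and triangles
\begin{equation}\label{extriangles}
M^*\to N\to M\xrightarrow{\eta}M^*[1],\qquad M\to N'\to M^*\xrightarrow{\eta'}M[1]
\end{equation}
whose middle maps are right $\add R$-approximations. An object is \emph{reachable} if it lies in $\add T'$ for an iterated mutation $T'$ of $T$. Such objects are rigid, and by \cite{Palu,FK},
\begin{equation}\label{reachable}
\mathcal M(Q_T,\x)=\{X_M\mid M\text{ is reachable}\}.
\end{equation}

\subsection{Cluster categories}\label{clustercat}
For an acyclic quiver $Q$, the cluster category $\CC_Q$ with $T=\kk Q$ satisfies all of the above \cite{BMRRT,Kel,BIRS}. It receives a triangle functor from the bounded derived category of $\kk Q$. Its indecomposables are the indecomposable modules and the shifts $P_i[1]$ of the indecomposable projectives. For modules $P,M$ with $P$ projective, $\Hom_{\CC_Q}(P,M)=\Hom_{\kk Q}(P,M)$.

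The finite type classification is needed only for the finite case of (5). It says that if $\mathcal A(Q',\x)$ has finitely many cluster variables, then $Q'$ is mutation-equivalent to a disjoint union of Dynkin quivers \cite{FZ2}.

\section{Generic characters and transversality}\label{generic}

\subsection{Generic values}
Fix $T_0,T_1\in\T$ and put $H=\Hom_\CC(T_1,T_0)$. For $f\in H$ write $X(f)=X_{\cone(f)}$. Clearly $X(g_0fg_1)=X(f)$ for $g_i\in\Aut(T_i)$.

\begin{lem}\label{exist}
The function $X$ on $H$ is constructible. Hence it takes a constant value $X(T_1,T_0)$ on a dense open subset $\Omega$ stable under $\Aut(T_0)$ and $\Aut(T_1)$.
\end{lem}
\begin{proof}
Submodules of $\Coker Ff$ are submodules of $FT_0$ containing $\im Ff$. By \eqref{indexform}, $X(f)$ is therefore the integral of $\x^{[T_1]-[T_0]}\y^{[FT_0/U]}$ over the fibre at $f$ of the closed subvariety
\[
\{(f,U)\mid\im Ff\subset U\}\subset H\times\Gr(FT_0).
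\]
So $X$ is constructible by \S\ref{euler}. As $H$ is irreducible, exactly one level set has non-empty interior, and we let $\Omega$ be this interior.
\end{proof}

\subsection{Transversal families}
For morphisms $f:T_1\to T_0$ and $g:T_1'\to T_0'$ in $\T$, put, as in \cite{DF},
\[
\EE(f,g)=\Hom_\CC(T_1,T_0')\big/\big(\Hom_\CC(T_0,T_0')\,f+g\,\Hom_\CC(T_1,T_1')\big).
\]

\begin{lem}\label{slice}
Let $\phi:V\to H$ be an affine map from a finite dimensional vector space, with linear part $\phi_0$. Assume that $\phi_0$ induces a surjection $V\to\EE(f,f)$ for some $f=\phi(v_0)$. Then $X\circ\phi$ equals $X(T_1,T_0)$ on a dense open subset of $V$.
\end{lem}
\begin{proof}
The map $\Aut(T_0)\times V\times\Aut(T_1)\to H$ sending $(g_0,v,g_1)$ to $g_0\phi(v)g_1$ has differential
\[
(h_0,v,h_1)\mapsto h_0f+\phi_0(v)+fh_1
\]
at $(1,v_0,1)$, which is surjective by assumption. Its image thus contains a Euclidean open set and meets $\Omega$. Since $\Omega$ is stable, the Zariski open set $\phi^{-1}(\Omega)$ is non-empty.
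\end{proof}

\begin{prop}\label{product}
Let $f_i:T_1^i\to T_0^i$ be finitely many morphisms in $\T$ with $\EE(f_i,f_j)=0$ for all $i\ne j$. Then
$X(\bigoplus_iT_1^i,\bigoplus_iT_0^i)=\prod_iX(T_1^i,T_0^i)$.
\end{prop}
\begin{proof}
For $f=\bigoplus_if_i$ we have $\EE(f,f)=\bigoplus_{i,j}\EE(f_i,f_j)=\bigoplus_i\EE(f_i,f_i)$. So Lemma \ref{slice} applies to the subspace of block diagonal morphisms. On this subspace, $X$ is the product of its values on the blocks.
\end{proof}

\begin{corol}
The polynomial $X(T_1,T_0)$ depends only on $[T_0]-[T_1]$.
\end{corol}
\begin{proof}
Let $R\in\T$. By definition $\EE(f,1_R)=0=\EE(1_R,f)$ for every $f$. Also $X(R,R)=1$, since a general endomorphism is invertible. Hence $X(T_1\oplus R,T_0\oplus R)=X(T_1,T_0)$. After cancelling common summands, the pair $(T_1,T_0)$ is determined by $[T_0]-[T_1]$.
\end{proof}

This proves Theorem \ref{main}(1).

\section{Generic characters and cluster monomials}\label{monomials}

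\subsection{Rigid objects}
The next statement and \eqref{reachable} give Theorem \ref{main}(2). The diagram chase is that of \cite[\S2.1]{DK}.

\begin{theorem}\label{rigid}
If $M$ is rigid, then $X_M=X(\ind M)$.
\end{theorem}
\begin{proof}
Take a triangle \eqref{triangle} and any $h:T_1\to T_0$. The composite $p\circ h\circ\epsilon[-1]:M[-1]\to M$ vanishes by rigidity, so $ph=uf$ for some $u:T_0\to M$. Since $\epsilon u\in\Hom_\CC(T_0,T_1[1])=0$, we can write $u=ph_0$. Then $p(h-h_0f)=0$, so that $h=h_0f+fh_1$ for some $h_1$. Thus $\EE(f,f)=0$, and Lemma \ref{slice} applies with $V=0$ and $\phi(0)=f$.
\end{proof}

\subsection{The finite case}
Assume now that $\CC$ has a cluster structure.

\begin{lem}\label{exchange}
In \eqref{extriangles}, $\ind M+\ind M^*$ equals $\ind N$ or $\ind N'$.
\end{lem}
\begin{proof}
As there is no loop at $M$, every non-invertible endomorphism of $M$ factors through $\add R$, hence through $N\to M$. The exact sequence
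\[
\Hom_\CC(M,N)\to\End_\CC(M)\to\Hom_\CC(M,M^*[1])\to\Hom_\CC(M,N[1])=0
\]
then shows that $\eta$ spans $\Hom_\CC(M,M^*[1])$.

By \eqref{horseshoe} it suffices to prove that $F\eta=0$ or $F\eta'=0$. Suppose that $\eta t\ne0$ for some $t:T\to M$. Then $t$ induces an injection $\Hom_\CC(M,M^*[1])\to\Hom_\CC(T,M^*[1])$. By duality it induces a surjection $\Hom_\CC(M^*,T[1])\to\Hom_\CC(M^*,M[1])$. So $\eta'$ factors through $T[1]$, and $F\eta'=0$.
\end{proof}

\begin{theorem}\label{finite}
If there are finitely many reachable indecomposables, then every $\gamma\in\Z^n$ is the index of a reachable object, and $\mathcal G^T(\CC)=\mathcal M(Q_T,\x)$.
\end{theorem}
\begin{proof}
Let $g_1,\ldots,g_n$ be the indices of the indecomposable summands of a reachable cluster-tilting object. By Lemma \ref{exchange}, mutation at $k$ replaces $g_k$ by $-g_k+\sum_{i\ne k}m_ig_i$ with $m_i\in\Z$. Starting from $T$, we see inductively that the $g_i$ form a basis of $\Z^n$. We also see that the cone $\sum_i\R_{\ge0}g_i$ and its mutation at $k$ lie on opposite sides of their common facet $\sum_{i\neq k}\R_{\ge0}g_i$.

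Let $\Sigma$ be the union of these finitely many closed cones, and let $W$ be the union of the linear spans of their faces of codimension two. A point of $\Sigma\setminus W$ is interior to a cone or relatively interior to a facet. In both cases it is interior to $\Sigma$. Hence $\Sigma\setminus W$ is non-empty, open and closed in $\R^n\setminus W$. The latter is connected and dense in $\R^n$, so $\Sigma=\R^n$.

Thus each $\gamma\in\Z^n$ has non-negative coordinates in one of the bases $(g_i)$, and these coordinates are integers. So $\gamma=\ind M$ with $M$ reachable. We conclude by Theorem \ref{rigid} and \eqref{reachable}.
\end{proof}

\section{Generic characters and generic variables}\label{acyclic}

From now on $Q$ is acyclic, $\CC=\CC_Q$ and $T=\kk Q$, so that $\T$ is the category of projective modules. We number the vertices so that $i<j$ for each arrow $i\to j$. Sums and products indexed by $i\to j$ run over arrows, with multiplicity. The Euler form is $\langle d,e\rangle=d^tEe=\sum_id_ie_i-\sum_{i\to j}d_ie_j$.

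For $d\in\Z^n_{\ge0}$ put $V_i=\kk^{d_i}$ and $\rep(Q,d)=\bigoplus_{a:i\to j}\Hom_\kk(V_i,V_j)$. In \cite{Dup11}, $CC(d)$ is defined as the value of $M\mapsto X_M$ on a dense open subset of $\rep(Q,d)$; its existence is reproved below. The set $\mathcal G(Q)$ consists of the $CC(\alpha)=CC(\alpha_+)\x^{\alpha_-}$ for $\alpha\in\Z^n$.

\subsection{The standard resolution}
Recall that $\Hom_{\kk Q}(P_i,M)$ is the space of $M$ at $i$, and that an arrow $a:i\to j$ gives a map $\iota_a:P_j\to P_i$. Each $M\in\rep(Q,d)$ has the standard resolution \cite[\S1]{CB}
\[
0\to T_1=\bigoplus_{a:i\to j}P_j\otimes V_i\xrightarrow{\ f_M\ }T_0=\bigoplus_iP_i\otimes V_i\xrightarrow{\ \pi\ }M\to0.
\]
Here $f_M$ is $\iota_a\otimes1-1\otimes M_a$ on the summand indexed by $a$, and $\pi$ corresponds to the identity maps of the $V_i$. The objects $T_0,T_1$ depend only on $d$, we have $[T_0]-[T_1]=E^td$, and $\cone(f_M)\simeq M$.

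For any morphisms $f:T_1\to T_0$ and $g$ between projective modules, projectivity gives
\begin{equation}\label{Ecoker}
\EE(f,g)=\Coker\big(\Hom_{\kk Q}(T_0,\Coker g)\xrightarrow{\ -\circ f\ }\Hom_{\kk Q}(T_1,\Coker g)\big).
\end{equation}

\begin{lem}\label{positive}
For $d\in\Z_{\ge0}^n$ we have $X(E^td)=CC(d)$.
\end{lem}
\begin{proof}
The map $\phi:M\mapsto f_M$ is affine, with linear part $\phi_0(N)=(-1\otimes N_a)_a$. Fix $M$. Under the identification $\Hom_{\kk Q}(T_1,M)=\rep(Q,d)$ we have $\pi\circ\phi_0(N)=-N$. By \eqref{Ecoker}, $\phi_0$ thus maps onto $\EE(f_M,f_M)$, and Lemma \ref{slice} applies.
\end{proof}

\subsection{Virtual generic decompositions and generic variables}
For $w\in\Z_{\ge0}^n$ let $P(w)=\bigoplus_iP_i^{w_i}$. The only morphism $0_w:P(w)\to0$ has cone $P(w)[1]$, so $X(-w)=\x^w$.

\begin{prop}\label{virtual}
Let $M_l\in\rep(Q,\beta_l)$, for $1\le l\le k$, satisfy $\Ext^1_{\kk Q}(M_l,M_m)=0$ whenever $l\ne m$. If the support of $w\in\Z^n_{\ge0}$ is disjoint from those of the $\beta_l$, then
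\[
X\big(E^t(\beta_1+\cdots+\beta_k)-w\big)=X(E^t\beta_1)\cdots X(E^t\beta_k)\,X(-w).
\]
\end{prop}
\begin{proof}
By \eqref{Ecoker} we have $\EE(f_M,f_N)=\Ext^1_{\kk Q}(M,N)$, $\EE(0_w,f_M)=\Hom_{\kk Q}(P(w),M)$ and $\EE(f_M,0_w)=0$. Apply Proposition \ref{product} to $f_{M_1},\ldots,f_{M_k},0_w$.
\end{proof}

In a virtual generic decomposition $\alpha=\beta_1+\cdots+\beta_k-(E^t)^{-1}w$ in the sense of \cite{IOTW}, the support condition holds by definition, and each of the required extension groups vanishes on a dense open subset of $\prod_l\rep(Q,\beta_l)$. So the proposition factorises $X(E^t\alpha)$. The next theorem completes the proof of Theorem \ref{main}(4).

\begin{theorem}\label{compare}
We have $X(E^t\alpha_+-\alpha_-)=CC(\alpha)$ for all $\alpha\in\Z^n$, and $\mathcal G^T(\CC)=\mathcal G(Q)$.
\end{theorem}
\begin{proof}
The formula follows from Lemma \ref{positive} and the case $k=1$ of Proposition \ref{virtual}. The $j$-th coordinate of $E^t\alpha_+-\alpha_-$ is $\alpha_j-\sum_{i\to j}\max(\alpha_i,0)$, where the sum involves only indices $i<j$. Hence $\alpha\mapsto E^t\alpha_+-\alpha_-$ is a bijection of $\Z^n$.
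\end{proof}

\section{Bases in acyclic cluster algebras}\label{bases}

\subsection{Characters as polynomials in $2n$ cluster variables}
Put
\[
p_i=\prod_{i\to j}x_j,\qquad q_i=\prod_{h\to i}x_h,\qquad x_i'=\frac{p_i+q_i}{x_i},
\]
so that $x_i'$ is the cluster variable obtained by mutating the initial seed at $i$. Let $L_m$ be the $\Z$-span of the monomials $\x^u(\x')^v$ with $u,v\in\Z^n_{\ge0}$ and $|v|=\sum_iv_i\le m$. In particular $L_{-1}=0$.

Fix $M\in\rep(Q,d)$. A tuple $U=(U_i)$ of subspaces $U_i\subset V_i$ has weight
\[
\omega(U)=\x^{-d}\prod_ip_i^{\dim U_i}q_i^{d_i-\dim U_i}.
\]
Here $FM=M$, $\x^{-\ind M}=\x^{-d}\prod_ip_i^{d_i}$ and $\y^c=\prod_i(q_i/p_i)^{c_i}$. So \eqref{indexform} is the Caldero--Chapoton formula $X_M=\int_{\Gr(M)}\omega$.

\begin{prop}\label{fourier}
For every $M\in\rep(Q,d)$ we have $X_M\in(\x')^d+L_{|d|-1}$.
\end{prop}
\begin{proof}
Define $\kappa:\kk\to\Z$ by $\kappa(0)=1$, $\kappa(1)=-1$ and $\kappa=0$ elsewhere. For a linear form $\ell$ on a finite dimensional vector space $W$,
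\begin{equation}\label{delta}
\int_W\kappa\circ\ell=\chi(\ell^{-1}(0))-\chi(\ell^{-1}(1))=
\begin{cases}1&\text{if }\ell=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $\psi=(\psi_a)\in\bigoplus_{a:i\to j}\Hom_\kk(V_j,V_i)$, put
\[
\ell(\psi)=\sum_a\tr(M_a\psi_a),\qquad I_i(\psi)=\sum_{a:i\to j}\im\psi_a,\qquad K_i(\psi)=\bigcap_{a:h\to i}\Ker\psi_a,
\]
the last two being subspaces of $V_i$. We integrate $\kappa(\ell(\psi))\,\omega(U)$ in two ways over the variety
\[
Z=\{(U,\psi)\mid I_i(\psi)\subset U_i\subset K_i(\psi)\text{ for all }i\}.
\]

\emph{Fix $U$.} The fibre is the vector space $\bigoplus_{a:i\to j}\Hom_\kk(V_j/U_j,U_i)$. The trace pairing is non-degenerate, so $\ell$ vanishes on it if and only if each $M_a$ induces the zero map $U_i\to V_j/U_j$. This says that $U$ is a subrepresentation of $M$. By \eqref{delta}, the integral over $Z$ is $X_M$.

\emph{Fix $\psi$.} The fibre is empty unless $I_i\subset K_i$ for all $i$. In that case put $r_i=\dim I_i$, $s_i=\dim V_i/K_i$ and $v_i=d_i-r_i-s_i\ge0$. The fibre is the product of the varieties of all subspaces of the $K_i/I_i$. By the binomial theorem, the integral of $\omega$ over it is
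\[
\x^{-d}\prod_ip_i^{r_i}q_i^{s_i}(p_i+q_i)^{v_i}=\x^u(\x')^v,\qquad
u_i=\Big(\sum_{i\to j}s_j-r_i\Big)+\Big(\sum_{h\to i}r_h-s_i\Big).
\]
For an arrow $a:i\to j$, both $r_i$ and $s_j$ are at least $\rk\psi_a$. Therefore
\[
r_i\le\sum_{a:i\to j}\rk\psi_a\le\sum_{i\to j}s_j,\qquad
s_i\le\sum_{a:h\to i}\rk\psi_a\le\sum_{h\to i}r_h,
\]
and $u_i\ge0$.

Comparing the two computations gives
\begin{equation}\label{expansion}
X_M=\int_{\{\psi\,\mid\,I_i\subset K_i\text{ for all }i\}}\kappa(\ell(\psi))\ \x^{u(\psi)}(\x')^{v(\psi)}.
\end{equation}
The point $\psi=0$ contributes $(\x')^d$. At every other point $r\ne0$, so $|v|<|d|$ and the integrand lies in $L_{|d|-1}$.
\end{proof}

\subsection{Generic bases}

\begin{theorem}\label{basis}
Choose any $M_d\in\rep(Q,d)$ for each $d\in\Z_{\ge0}^n$. Then the elements $b_\alpha=X_{M_{\alpha_+}}\x^{\alpha_-}$, for $\alpha\in\Z^n$, form a $\Z$-basis of $\mathcal A(Q,\x)$.
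\end{theorem}
\begin{proof}
The ring $\Z[\x,\x']=\bigcup_mL_m$ is contained in $\mathcal A(Q,\x)$. Conversely, by \eqref{reachable} and \S\ref{clustercat}, each cluster variable has the form $X_M\x^w$ for a module $M$ and some $w\in\Z_{\geq0}^n$. So Proposition \ref{fourier} gives $\mathcal A(Q,\x)=\bigcup_mL_m$.

The standard monomials $z_\alpha=(\x')^{\alpha_+}\x^{\alpha_-}$ are linearly independent \cite[Theorem 1.16]{BFZ}; we include the short reason. Order Laurent monomials by the lexicographic order of their exponent vectors. The least monomial of $x_i'$ is $x_i^{-1}p_i$ if $q_i\ne1$, and $x_i^{-1}$ otherwise. So the exponent of $x_j$ in the least monomial of $z_\alpha$ is $-\alpha_j$ plus a function of $\alpha_1,\ldots,\alpha_{j-1}$. Distinct $\alpha$ thus give distinct least monomials.

A monomial $\x^u(\x')^v$ with $|v|=m$ is either standard, or contains a factor $x_ix_i'=p_i+q_i$ and lies in $L_{m-1}$. By induction, the $z_\alpha$ with $|\alpha_+|\le m$ form a basis of $L_m$, and so those with $|\alpha_+|=m$ give a basis of $L_m/L_{m-1}$. For the latter, $b_\alpha\in z_\alpha+L_{m-1}$ by Proposition \ref{fourier}. By induction again, the $b_\alpha$ with $|\alpha_+|\le m$ form a basis of $L_m$.
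\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(5)]
In case (4), take each $M_d$ general in Theorem \ref{basis} and use Theorem \ref{compare}.

In case (3), the cluster algebra has finitely many cluster variables by \eqref{reachable}. It therefore has a seed whose quiver $Q$ is a disjoint union of Dynkin quivers. By Gabriel's theorem, $\CC_Q$ has finitely many indecomposables. Theorem \ref{finite} for $\CC_Q$ and the case just treated show that the cluster monomials form a basis. Theorem \ref{finite} for the given category identifies this basis with $\mathcal G^T(\CC)$.
\end{proof}

\section{An example}\label{example}
Let $Q$ be the Kronecker quiver, with arrows $a,b:1\to2$, and let $d=(1,1)$. Then $x_1'=(1+x_2^2)/x_1$, $x_2'=(1+x_1^2)/x_2$ and $E^td=(1,-1)$. The space $\Hom_\CC(P_2,P_1)\simeq\kk^2$ has no dense orbit, and the cones of its non-zero elements are the representations $M$ with $(M_a,M_b)\ne(0,0)$.

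For such an $M$, the integral \eqref{expansion} runs over all $\psi\in\kk^2$. Each $\psi\ne0$ has $r=(1,0)$, $s=(0,1)$, $v=0$ and $u=(1,1)$. Since $\ell\ne0$, the function $\kappa\circ\ell$ has integral $-1$ on $\kk^2\setminus\{0\}$ by \eqref{delta}. Hence
\[
X(1,-1)=CC(1,1)=x_1'x_2'-x_1x_2=\frac{1+x_1^2+x_2^2}{x_1x_2},
\]
which is indeed the sum of the weights of the three subrepresentations of $M$.

\end{document}
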